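\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{bm}

\def\vx{\mathbf{x}}
\def\vb{\mathbf{b}}
\def\vu{\mathbf{u}}
\def\vf{\mathbf{f}}
\def\vg{\mathbf{g}}
\def\vpsi{\boldsymbol{\psi}}
\def\vxi{\boldsymbol{\xi}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cD{\mathcal{D}}
\def\cQ{\mathcal{Q}}
\def\cV{\mathcal{V}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title{The Inertial Spin Model in a harmonic trap: confinement and hollow swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carruitero et al.\ added position-dependent forces to the inertial spin model (ISM) and simulated one particle in a 2-$d$ harmonic trap. They found a plateau of the mean squared displacement inversely proportional to the stiffness and roughly linear in the inertia. Here we treat the trapped ISM analytically, for any number of particles, any bounded interaction and any dimension $d\ge2$. We prove that at positive temperature the swarm is always confined and has a unique stationary state. We then prove that a stiff trap does not collapse it. The swarm becomes a hollow shell of radius $0.7666\,v_0\chi/\eta$, where $v_0$ is the speed, $\chi$ the inertia and $\eta$ the friction, and each particle traces a small figure eight. The limiting radius is independent of stiffness, temperature, alignment and dimension. The same limit holds for one particle at large inertia. The plateau thus saturates with stiffness and is asymptotically quadratic in the inertia.
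\end{abstract}

\maketitle

\section{Introduction}

The Vicsek model \cite{vicsek} explains how a flock can order through local imitation, but its dynamics is overdamped. The inertial spin model (ISM) \cite{attanasi,cavagna15} gives the direction of motion an inertia. This accounts for the propagation of turns in starling flocks and for the dynamic critical exponent of midge swarms \cite{cavagna23}. Mathematical work on the ISM has dealt mainly with the onset of flocking \cite{ha,markou} and with mean-field equations \cite{benedetto}, without a trap. Real swarms, however, form over a marker, whose effect is commonly modeled by a harmonic force (see \cite{bonilla} for a review).

Position-dependent forces were brought into the ISM by Carruitero, Costa Duran, Pisegna, Sturla and Grigera \cite{source}. Their evidence that such forces confine is a simulation of one particle in 2-$d$. In the range they explored, the plateau of the mean squared displacement (MSD) falls as $1/k_0$ with the stiffness and grows almost linearly with the inertia. Confinement is not obvious from the equations, because the trap cannot slow a particle down. It can only exert a torque, and this vanishes for a particle flying straight away from the center.

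Related equations have been studied in two other fields. Without inertia, one trapped particle is the fiber lay-down process of textile modeling, whose stationary state is explicit and whose ergodicity is well understood \cite{goetz,grothaus,dolbeault}. Smooth versions of that process, which amount to adding inertia, were studied through white-noise and diffusion limits and by simulation \cite{herty,klar}. We shall also see that one trapped particle in 2-$d$ at $T=0$ obeys the diffusionless Lorenz equations. For these, van der Schrier and Maas \cite{schrier} gave an exact solution describing the limit of strong forcing (see also \cite{huang}). The analogous cycle of the Lorenz equations is studied in \cite{sparrow,ovsyannikov}, and the failure of averaging at a separatrix in \cite{fowler}. We claim no novelty for this deterministic cycle. Knowing it does not determine the stationary state, however, since the same equations also have unbounded solutions and steady ones.

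In this work we determine the stationary state of the noisy, interacting swarm in any dimension. We prove that it exists and is unique for all positive values of the parameters, and that in a stiff trap it concentrates on a thin shell whose radius we compute exactly. It follows that neither of the two laws seen in \cite{source} holds asymptotically. Sec.~\ref{sec:model} reduces the equations and constructs a Lyapunov function for the slow motion. Sec.~\ref{sec:results} gives the results, and the Appendix proves the estimates on which they rest.

\section{Inertial Spin model with a harmonic confining force}
\label{sec:model}

The mechanism can be described without formulas. The trap acts on the heading of a particle as gravity acts on a pendulum, with the lowest position pointing to the center. Moving through the trap feeds energy into this pendulum at a constant rate. Near the center the field is weak and the pendulum goes over the top. It is slowest there, so on average the particle heads outwards. Far from the center the pendulum swings with small amplitude and the particle heads inwards. The shell lies where the two tendencies balance.

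\subsection{The model and dimensionless quantities}

We consider $N$ particles in dimension $d\ge2$, with positions $\vx_i$ and unit headings $\vpsi_i$. In second-order form the equations of ref.~\cite{source} are
\begin{equation}
 \dot\vx_i=v_0\vpsi_i,\qquad
 \chi\big(\ddot\vpsi_i+|\dot\vpsi_i|^2\vpsi_i\big)+\eta\dot\vpsi_i
 =\big(-k_0\vx_i+\vf_i+\vxi_i\big)^\perp .
 \label{eq:ism}
\end{equation}
Here $\perp$ removes the component along $\vpsi_i$, the $\vxi_i$ are independent white noises of variance $2\eta T$ per component, and $v_0,\chi,\eta,k_0,T>0$.

The term $\vf_i$ collects all other forces. It may be any measurable function of the positions and headings of the swarm with $|\vf_i|\le f_0$. This covers the alignment force $J\sum_j n_{ij}\vpsi_j$, on a metric or topological network, and bounded attractive or repulsive pair forces. For alignment with $n_c$ topological neighbors $f_0=Jn_c$, independently of $N$.

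We measure time in units of $\chi/\eta$ and length in units of
\begin{equation}
 \Lambda=v_0\chi/\eta ,
\end{equation}
and define
\begin{equation}
 \epsilon^2=\frac{\eta^3}{k_0v_0\chi^2},\qquad
 \sigma^2=\frac{T}{k_0\Lambda},\qquad
 M=\frac{f_0}{\eta}\sqrt{\frac{\chi}{T}} .
 \label{eq:params}
\end{equation}
Ref.~\cite{source} uses the inertial parameter $\Omega=J\chi/\eta^2$. For $J=\eta=v_0=1$ one has $\Lambda=\Omega$ and $\epsilon=1/(\Omega\sqrt{k_0})$.

\subsection{Reduction to a Lorenz system}

Fix one particle, drop its index and put $n=d-1$. Let $\mathbf e_1,\dots,\mathbf e_n$ be an orthonormal frame perpendicular to $\vpsi$, carried along without twist \cite{bishop}, so that $\dot{\mathbf e}_\mu=-(\dot\vpsi\cdot\mathbf e_\mu)\vpsi$. Define
\begin{equation}
 a=\vx\cdot\vpsi,\qquad b_\mu=\vx\cdot\mathbf e_\mu,\qquad
 u_\mu=\epsilon\,\dot\vpsi\cdot\mathbf e_\mu .
\end{equation}
The frame is differentiable in time, so there is no It\^o correction, and \eqref{eq:ism} gives exactly
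\begin{equation}
 \dot a=1+\frac{\vu\cdot\vb}{\epsilon},\qquad
 \dot\vb=-\frac{a\vu}{\epsilon},\qquad
 \dot\vu=-\vu-\frac{\vb}{\epsilon}+\vg+\sqrt2\,\sigma\vxi .
 \label{eq:lorenz}
\end{equation}
Now $\vxi$ is a unit white noise in $\mathbb R^n$. The rest of the swarm enters only through $g_\mu=\epsilon\chi\,\vf\cdot\mathbf e_\mu/\eta^2$, which obeys $|\vg|\le M\sigma$. For $n=1$ and $\sigma=\vg=0$, Eqs.~\eqref{eq:lorenz} are the diffusionless Lorenz equations \cite{schrier} with forcing $\epsilon^{-2}$. Lorenz-type reductions are known for other active particles \cite{valani,zeng}.

We shall use the scalars
\begin{equation}
 r^2=a^2+b^2=|\vx|^2,\qquad w=u^2,\qquad p=\vu\cdot\vb,\qquad
 E=\frac w2+a,\qquad \ell^2=wb^2-p^2 .
\end{equation}
With $\nabla$ and $\Delta$ always acting on $\vu$, the generator is
\begin{equation}
 \cL=\frac1\epsilon\cL_0+\partial_a+(\vg-\vu)\cdot\nabla+\sigma^2\Delta,\qquad
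 \cL_0=p\,\partial_a-a\vu\cdot\partial_{\vb}-\vb\cdot\nabla ,
\end{equation}
and direct differentiation gives
\begin{subequations}
\begin{align}
 \cL r^2&=2a,\\
 \cL E&=1-w+\vg\cdot\vu+n\sigma^2,\label{eq:LE}\\
 \cL p&=-p-(b^2+aw)/\epsilon+\vg\cdot\vb,\label{eq:Lp}\\
 \cL\ell^2&=-2\ell^2+\vg\cdot\nabla\ell^2+2(n-1)\sigma^2b^2,
 \qquad |\nabla\ell^2|=2b\ell .\label{eq:Ll}
\end{align}
\end{subequations}
The constant 1 in \eqref{eq:LE} is the energy input mentioned above.

\subsection{Stiff limit and averaged motion}
\label{sec:averaged}

For small $\epsilon$ the fast motion is generated by $\cL_0$. It is that of a spherical pendulum in a field of strength $r$, with energy $E$ and angular momentum $\ell/r$ about the field. It conserves $r$, $E$ and $\ell$, and
\begin{equation}
 \cL_0a=p,\qquad \cL_0p=\tfrac12Q'(a),\qquad p^2=Q(a)-\ell^2,\qquad
 Q(a)=2(E-a)(r^2-a^2).
 \label{eq:Q}
\end{equation}
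For planar motion ($\ell=0$), $a$ oscillates between $-r$ and $\min(E,r)$, and $E=r$ is the separatrix. Integrating over this interval, we define the following functions of $(E,r)$:
\begin{equation}
 \Pi=\int\frac{da}{\sqrt Q},\qquad
 \bar a=\frac1\Pi\int\frac{a\,da}{\sqrt Q},\qquad
 I=\int\frac{2(E-a)\,da}{\sqrt Q},\qquad
 A=\int\frac{(r^2-a^2)\,da}{\sqrt Q}.
\end{equation}
The substitutions $a=r\cos\theta$ and $a=E-u^2/2$ give
\begin{equation}
 I=\int_0^\pi[2(E-r\cos\theta)]_+^{1/2}\,d\theta,\qquad
 A=\int_0^\infty[r^2-(E-u^2/2)^2]_+^{1/2}\,du ,
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. Thus $I$ and $A$ are continuous, and off the separatrix
\begin{equation}
 I=2\Pi(E-\bar a),\qquad \partial_EI=\Pi,\qquad
 \partial_rA=r\Pi,\qquad \partial_EA=-\Pi\bar a .
 \label{eq:derivs}
\end{equation}

For $E>r$ we have $\bar a>0$, because the weight $Q^{-1/2}$ is larger at $|a|$ than at $-|a|$. At the separatrix $\bar a\to r$ from both sides. For $|E|<r$, setting $m=(E+r)/2r$ and $a=-r+2rm\sin^2\theta$ yields
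\begin{equation}
 \Pi=\mathsf K(m)/\sqrt r,\qquad
 \bar a=r\,[1-2\mathsf E(m)/\mathsf K(m)],
 \label{eq:elliptic}
\end{equation}
with $\mathsf K,\mathsf E$ the complete elliptic integrals. The function $2\mathsf E-\mathsf K$ has negative derivative and a single zero, the classical value $m_*\approx0.8261$ \cite{sparrow,ovsyannikov}. We put
\begin{equation}
 e_*=2m_*-1\approx0.6522,\qquad r_*=\frac1{2e_*}\approx0.7666,\qquad I_*=I(e_*,1).
 \label{eq:rstar}
\end{equation}
Then $\bar a$ has the sign of $E-e_*r$. So does $I-I_*\sqrt r$, because $I=\sqrt r\,I(E/r,1)$ increases with $E$. Therefore
\begin{equation}
 \cQ=\bar a\,(I-I_*\sqrt r)\ge0 .
\end{equation}

The central observation is that $\cQ$ is the rate of decrease of the function
\begin{equation}
 V(E,r)=\tfrac25I_*r^{5/2}-A(E,r).
\end{equation}
Indeed, \eqref{eq:derivs} and $w=2(E-a)$ give
\begin{equation}
 \frac ar\,\partial_rV+(1-w)\,\partial_EV=-\cQ+B\,(a-\bar a),\qquad
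 B=I_*\sqrt r-\Pi+2\Pi\bar a ,
 \label{eq:lyap}
\end{equation}
and the last term averages to zero over a planar oscillation.

We need a lower bound on $\cQ$. With $e=E/r$ we have $\cQ=r^{3/2}\bar a(e,1)[I(e,1)-I_*]$. Both factors are continuous on $e\ge-1$ and vanish only at $e_*$, where their zeros are simple. At large $e$ they behave as $1/(4e)$ and $\pi\sqrt{2e}$. Their product therefore exceeds a constant times $\bar a(e,1)^2+(e-e_*)^2/(2+e)^{5/2}$. In terms of $S=1+r+w$,
\begin{equation}
 \bar a^2+r^2(E-e_*r)^2\le C\,S^{5/2}\cQ .
 \label{eq:coercive}
\end{equation}

\section{Analytical results}
\label{sec:results}

We begin with confinement, which requires no limit. \emph{For all $N$, $d\ge2$ and positive values of the parameters, the swarm \eqref{eq:ism} has a unique stationary distribution, and converges to it in total variation from every initial condition. In this state each particle satisfies, for every integer $k\ge1$,}
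\begin{equation}
 \av{S^k}\le C\,L^{8k+1},\qquad L=\ln\Big(3+\frac1{\epsilon\sigma^2}\Big).
 \label{eq:moments}
\end{equation}
The constant depends only on $k$, $d$ and upper bounds for $M$, $\epsilon$ and $\sigma$. The proof is in Appendix~\ref{app:conf}. The statement fails at $T=0$, where $\vu=\vb=0$, $a=t$ is a solution for one particle.

Since all moments are finite, $\av{\cL F}=0$ for functions $F$ that grow at most polynomially together with their derivatives. Choosing $F=E$ gives a sum rule for the spin, whose modulus is $s=\chi|\dot\vpsi|$. In the original units,
\begin{equation}
 \frac{\av{s^2}}{\chi}=(d-1)T+\frac{k_0v_0\chi}{\eta}
 +\frac\chi\eta\av{\vf\cdot\dot\vpsi}.
 \label{eq:sumrule}
\end{equation}
For an isolated particle the last term is absent, and the trap raises the spin energy above equipartition by an exactly known amount.

Our main result concerns the limit
\begin{equation}
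 \epsilon\to0,\qquad M\ \text{bounded},\qquad
 \epsilon^{1/\alpha}\le\sigma\le\epsilon^{\alpha}
 \ \text{ for a fixed }\alpha\in(0,1).
 \label{eq:regime}
\end{equation}
It includes two cases of direct interest. One is $k_0\to\infty$ for an interacting swarm, with everything else fixed, where $\sigma\propto\epsilon$. The other is $\chi\to\infty$ for an isolated particle, where $\sigma^2\propto\epsilon$ and $M=0$. \emph{In the limit \eqref{eq:regime}, every particle satisfies}
\begin{equation}
 \big\langle (r-r_*)^2+(E-\tfrac12)^2+\ell^2\big\rangle\le C\epsilon^{c},
 \label{eq:main}
\end{equation}
\emph{with $C,c>0$ depending only on $d$, $\alpha$ and the bound on $M$.} The swarm is thus a thin shell of radius $r_*\Lambda$. For topological alignment the estimate is uniform in $N$.

To prove \eqref{eq:main}, call a quantity \emph{negligible} if it is $O(\epsilon^c)$ for some $c>0$, uniformly in the sense just stated. In the limit \eqref{eq:regime}, $L=O(\ln\epsilon^{-1})$. Hence, if $F\ge0$ is bounded by a power of $S$ and $\av F$ is negligible, so is $L^j\av{FS^j}$ for every fixed $j$. This follows from \eqref{eq:moments} and the Cauchy--Schwarz inequality, and we use it without further mention.

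The motion is nearly planar, since \eqref{eq:Ll} gives
\begin{equation}
 \av{\ell^2}\le(M^2+2n)\,\sigma^2\av{r^2},
 \label{eq:planar}
\end{equation}
which is negligible. Writing $y=E-\frac12$, we need three more facts, proved in Appendices~\ref{app:sep}--\ref{app:circle}.
\begin{enumerate}
\item[(i)] For every fixed $c>0$, the probability that $|E-r|\le\epsilon^c$ is negligible.
\item[(ii)] $\av{\cQ}$ and $\av{y(a-\bar a)}$ are negligible. This is the rigorous form of averaging \eqref{eq:lyap}, and it rests on (i).
\item[(iii)] If $\av{y^2+r^2(r-r_*)^2}$ is negligible, so is the probability that $r\le r_0$, for a fixed $r_0>0$.
\end{enumerate}
By (ii) and \eqref{eq:coercive}, $\av{\bar a^2}$ and $\av{r^2(E-e_*r)^2}$ are negligible. Eq.~\eqref{eq:LE} gives $\cL y^2=4y(a-y)+O(\sigma S^2)$. So $\av{y^2}$ differs negligibly from $\av{y\bar a}$, and is itself negligible. Since $e_*r(r_*-r)=r(E-e_*r)-ry$, the hypothesis of (iii) holds. Finally,
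\begin{equation}
 \av{(r-r_*)^2}\le r_*^2\,\mathrm{Prob}(r\le r_0)+r_0^{-2}\av{r^2(r-r_*)^2},
\end{equation}
which completes the proof of \eqref{eq:main}.

We can now compute the plateau. If the interactions are rotationally symmetric, uniqueness of the stationary state gives $\av\vx=0$. Convergence to that state makes $\vx(t)$ and $\vx(0)$ uncorrelated at long times, so the stationary MSD tends to $2\av{r^2}\Lambda^2$. By \eqref{eq:main},
\begin{equation}
 \lim_{t\to\infty}\big\langle|\vx(t)-\vx(0)|^2\big\rangle
 =\frac{1+O(\epsilon^{c/2})}{2(2m_*-1)^2}\Big(\frac{v_0\chi}{\eta}\Big)^2
 \approx1.175\,\Big(\frac{v_0\chi}{\eta}\Big)^2 .
 \label{eq:plateau}
\end{equation}
In the length unit $v_0\eta/J$ of ref.~\cite{source} this is $1.175\,\Omega^2$, with no dependence on $k_0$ or $T$.

Eq.~\eqref{eq:main} also fixes the shape of the trajectories. Over times of order $\epsilon$, friction, noise and interactions have a vanishing effect, and by Gronwall's inequality the heading follows the pendulum flow of $\cL_0$. In the limit this pendulum is planar and has parameter $m_*$. A unit-speed curve whose tangent swings like a pendulum is an Euler elastica. The condition $\bar a=0$ closes it into Euler's figure eight, with its long axis tangent to the shell. Its period is $4\Pi\epsilon$, or in the original units
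\begin{equation}
 \frac{4\mathsf K(m_*)}{\sqrt{r_*}}\sqrt{\frac{\eta}{k_0v_0}}
 \approx10.6\sqrt{\frac{\eta}{k_0v_0}} .
 \label{eq:period}
\end{equation}

\section{Discussion and conclusions}

We have proved that the harmonic force proposed in ref.~\cite{source} confines an ISM swarm of any size, and found the stationary state in a stiff trap. The outcome is very different from the overdamped one. At $\chi=0$ an isolated particle has the Gaussian density $\propto\exp[-(d-1)k_0|\vx|^2/(2\eta v_0)]$ \cite{goetz,grothaus}, so the $1/k_0$ law is exact there. The width of this Gaussian is of order $\epsilon\Lambda$. For any $\chi>0$ and large enough $k_0$, that length is only the size of the loops, while the swarm keeps the radius $r_*\Lambda$. The limits $\chi\to0$ and $k_0\to\infty$ thus give a filled or a hollow swarm, according to which is taken first.

This bears on a difficulty raised in ref.~\cite{source}, that of detecting inertia when it cannot be varied. In the stiff regime one long trajectory suffices. The speed and the radius of the shell give $\chi/\eta$, and the period \eqref{eq:period} gives $k_0/\eta$. The result also constrains the model. Laboratory midge swarms have a dense core \cite{bonilla}, so an isotropically trapped ISM can describe them only outside the regime \eqref{eq:regime}.

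We have not optimized the constants in \eqref{eq:main}, and the proof does not say how small $\epsilon$ must be for the shell to be visible. There is therefore no conflict with the simulations of ref.~\cite{source}, which cover a finite range of parameters. The crossover at $\epsilon\sim1$ remains open. So do the limit $\chi\to\infty$ at fixed nonzero alignment, where $M$ diverges, and the cases of anisotropic traps and unbounded pair forces.

\appendix

\section{Details of the proofs}

Constants $C$ may change from line to line. We write $X\lesssim X'$ for $X\le CL^CX'$. Only $\vu$ is driven by noise, so It\^o's formula requires two derivatives in $\vu$ but only one in the other variables. Test functions may depend on $r$, which is Lipschitz in time and obeys $\dot r=a/r$ except at the isolated instants when $r=0$.

That noise and a linear instability can together produce a stationary state is known for other degenerately damped systems \cite{foldes,bedrossian}. Corrected test functions are a standard tool of averaging \cite{kushner}. We need versions of both that are uniform in $\epsilon$ and allow for the force $\vg$.

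\subsection{Escape from unstable sets}

Let $\cL'$ be $\cL$ without the term $\vg\cdot\nabla$. Suppose that, on the support of a weight $\omega$, two functions $Y$ and $\cN\ge0$ satisfy
\begin{equation}
 |Y|\le\kappa\cN,\qquad \cL'Y\ge\frac\nu\kappa(\cN+\tau),\qquad
 \sigma^2|\nabla Y|^2\le\kappa\nu\tau\cN,
 \label{eq:eschyp}
\end{equation}
with constants $\kappa,\nu\ge1$ and $\tau>0$. We claim that there is a function $G=G(Y/\tau)$ such that
\begin{equation}
 |G|\le C\ln(2+|Y|/\tau),\qquad
 \cL(\omega^2G)\ge\nu\omega^2-|G|\,|\cL\omega^2|-C\sigma^2|\nabla\omega|^2,
 \label{eq:escape}
\end{equation}
where $C$ depends only on $\kappa$ and $M$.

Choose a smooth $\varphi(s)\ge-1/(4\kappa^2)$, equal to $\kappa M^2/2$ for $|s|\le16\kappa^4M^2$ and to $-1/s$ for large $|s|$. Solve $G''=\varphi G'$ with $G(0)=0$ and $G'>0$. Then $G'$ is comparable to $1/(1+|s|)$, and we normalize it so that $G'(s)(1+|s|/\kappa)\ge4\kappa$. Put $\hat\cN=\cN/\tau$ and $\zeta=\sigma|\nabla Y|/(\tau\sqrt\nu)$, so that $\zeta^2\le\kappa\hat\cN$. Then
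\begin{equation}
 \cL G\ge\nu G'\Big[\frac{\hat\cN+1}\kappa-M\zeta+\varphi\zeta^2\Big]
 \ge\nu G'\,\frac{\hat\cN+1}{2\kappa}.
\end{equation}
Indeed, if $\hat\cN\ge16\kappa^3M^2$, each of the last two terms in the bracket is at least $-\hat\cN/(4\kappa)$. Otherwise $\varphi=\kappa M^2/2$ and their sum is at least $-1/(2\kappa)$. The cross term in $\cL(\omega^2G)$ obeys
\begin{equation}
 2\sigma^2|\nabla\omega^2\cdot\nabla G|
 \le\nu G'\omega^2\frac{\hat\cN}{4\kappa}+16\kappa^2G'\sigma^2|\nabla\omega|^2 .
\end{equation}
Since $G'$ is bounded and $G'(\hat\cN+1)\ge4\kappa$, Eq.~\eqref{eq:escape} follows.

The first application is to outward flight. For any $\lambda\ge\epsilon$ take
\begin{equation}
 Y=\lambda w-p,\qquad \cN=\lambda w+b^2/\lambda,\qquad
 \nu=\lambda/\epsilon,\qquad\tau=\epsilon\sigma^2 .
 \label{eq:axis}
\end{equation}
Then $|Y|\le\frac32\cN$, $|\nabla Y|^2=|2\lambda\vu-\vb|^2\le5\lambda\cN$, and
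\begin{equation}
 \frac{\cL'Y}\nu=\frac{b^2}\lambda+\Big(\frac a{\lambda^2}-\frac2\nu\Big)\lambda w
 -\Big(2-\frac1\nu\Big)p+2n\tau .
\end{equation}
As $2|p|\le b^2/(2\lambda)+2\lambda w$, conditions \eqref{eq:eschyp} hold with $\kappa=5$ wherever $a\ge5\lambda^2$.

\subsection{Confinement}
\label{app:conf}

Here $\epsilon$ and $\sigma$ need not be small. Put
\begin{equation}
 R=\sqrt{1+r^2},\qquad H=E+R,\qquad H_1=H+\frac{\epsilon p}{4R},\qquad
 \cD=w+\frac{b^2}R .
\end{equation}
Then $w/2\le H\le w/2+2R$ and $w/4-C\le H_1\le CS$. From \eqref{eq:LE} we have $\cL H\le C-3w/4$. With \eqref{eq:Lp} and Young's inequality this gives
\begin{equation}
 \cL H_1\le C-\cD/4,\qquad \cL H^k\le-H^k+CR^k .
 \label{eq:H}
\end{equation}

Use \eqref{eq:axis} with $\lambda=\max(1,\epsilon)$ and the weight $\omega=[a-5\lambda^2]_+/R$, and set $\Xi=\omega^2G/\nu$. We have $\nabla\omega=0$, $|G|\le CLS^{1/8}$ and $|\cL\omega^2|/\nu\le C(1+|p|)/R$. Moreover,
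\begin{equation}
 S^{1/8}(1+|p|)/R\le CR^{-3/8}(1+\cD),
\end{equation}
as follows from $|p|\le\sqrt R\,\cD/2$ when $w\le R$ and from $|p|\le R\sqrt w$ when $w>R$. Hence
\begin{equation}
 \cL\Xi\ge\omega^2-CLR^{-3/8}(1+\cD),\qquad |\Xi|/R\le CLR^{-3/8}(1+\cD).
\end{equation}
Also, $R+a\le1+2[a]_++b$ and $2\omega\le\frac12+2\omega^2$ imply
\begin{equation}
 \cL R=a/R\le-\tfrac12+2\omega^2+CR^{-1/2}(1+\cD).
\end{equation}
The terms in $\omega^2$ cancel for the function $\cV_0=R^{k+1}/(k+1)+R^k(R^{-1/4}H_1-2\Xi)$, leaving
\begin{equation}
 \cL\cV_0\le R^k\Big[-\tfrac12-\tfrac14R^{-1/4}\cD+CR^{-1/4}+CLR^{-3/8}(1+\cD)\Big].
\end{equation}
The bracket is at most $-1/4$ once $R$ exceeds a large multiple of $L^8$. So everywhere $\cL\cV_0\le-R^k/4+CL^{8k+1}(1+\cD)$. Add to $\cV_0$ a large multiple of $L^{8k+1}H_1$ and a small multiple of $H^k$, and rescale. By \eqref{eq:H} the resulting function satisfies
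\begin{equation}
 \cL\cV\le-S^k+CL^{8k+1}.
 \label{eq:foster}
\end{equation}
It is bounded below, because $R^kS^{1/8}=o(R^{k+1}+R^{k-1/4}w)$ as $S\to\infty$.

We now use a theorem of Meyn and Tweedie \cite{meyn}. Consider a non-explosive Markov process whose compact sets are petite for a skeleton chain. Suppose it has a locally bounded function $\cV\ge0$ with $\cL\cV$ bounded above, and at most $-1$ outside a compact set. Then it has a unique stationary distribution and converges to it in total variation from every state. Further, $\cL\cV\le C-F$ with $\cV,F\ge0$ implies $\av F\le C$. The petiteness condition holds if the process is strong Feller and reaches every open set with positive probability at all sufficiently large times.

Free particles ($k_0=0$, $\vf_i=0$) have both properties. Their noise spans the directions of $\dot\vpsi$. One bracket with the drift adds the directions of $\vpsi$, a second adds the translations perpendicular to $\vpsi$, and brackets between these two families add the translation along $\vpsi$. H\"ormander's theorem then gives the strong Feller property. Any two states can be joined by a smooth unit-speed curve of any sufficiently large length, so the support theorem gives the second property.

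The trap and the interactions add a drift along the noisy directions only. It is bounded on finite time intervals, because $r(t)\le r(0)+t$. By Girsanov's theorem, \eqref{eq:ism} has a unique weak solution, whose law on such intervals is equivalent to the free one. The second property is therefore inherited. So is the first. To see this, let $P_t$ and $P^0_t$ be the full and free semigroups. The two laws at time $s$ differ by $O(\sqrt s)$ in total variation, locally uniformly in the initial state. For bounded $F$, $P_tF$ is thus the locally uniform limit of the continuous functions $P_s^0P_{t-s}F$ as $s\to0$.

The sum of $\cV$ over the particles, plus a constant, satisfies the hypotheses of the theorem. Eq.~\eqref{eq:foster} for one particle then gives \eqref{eq:moments}.

\subsection{The separatrix}
\label{app:sep}

From now on we assume \eqref{eq:regime}. To prove (i), put $h=E-r$, $D=r-a\ge0$ and $\delta=\epsilon^c$. We may decrease $c$ so that $\delta\ge\max(\sigma,\sqrt\epsilon)$. Let $\phi=(1+h^2/\delta^2)^{-1}$ and $\lambda=\delta^{1/10}$.

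Since $w=2h+2D$, Eq.~\eqref{eq:LE} gives $r\cL h=-(2r-1)D-2rh+O(\sigma S^2)$. Therefore
\begin{equation}
 \cL\big[\delta\,r(2r-1)\arctan(h/\delta)\big]=-\phi\,(2r-1)^2D+O(\delta S^3),
\end{equation}
and averaging,
\begin{equation}
 \av{\phi\,(2r-1)^2D}\lesssim\delta .
 \label{eq:sep1}
\end{equation}

This does not control outward flight, where $D=0$. For that we use \eqref{eq:escape} and \eqref{eq:axis} with $\omega=\sqrt\phi\,(2r-1)[a-5\lambda^2]_+$. Since $\cL_0$ conserves $h$ and $r$,
\begin{equation}
 \epsilon|\cL\omega^2|+\epsilon\sigma^2|\nabla\omega|^2
 \le2\phi\,(2r-1)^2r|p|+C\epsilon S^C/\delta .
\end{equation}
Now $p^2\le2rwD$ and $|G|\le CLS$. The Cauchy--Schwarz inequality and \eqref{eq:sep1} then give $\lambda\av{\omega^2}\lesssim\sqrt\delta$, and also $\av{\phi(2r-1)^2D^2}\lesssim\sqrt\delta$. Using $r\le[a-5\lambda^2]_++D+5\lambda^2$ we obtain
\begin{equation}
 \av{\phi\,r^2(2r-1)^2}\lesssim\sqrt\delta/\lambda+\lambda^4=2\lambda^4 .
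\end{equation}
Apart from an event of probability $\lesssim\lambda^2$, a state with $|h|\le\delta$ thus has $r$ within $\lambda$ of $0$ or of $1/2$.

It remains to treat the points $(E,r)=(0,0)$ and $(\frac12,\frac12)$. For each we find a smooth function $Z$ that is $O(\lambda)$ on the states in question and satisfies
\begin{equation}
 \cL Z\ge\tfrac14-C\ell^2
 \label{eq:Z}
\end{equation}
when $(E,r)$ is in a fixed neighborhood of the point. At the origin take $Z=E-r^2$, for which $\cL Z=1-2E+O(\sigma)$. At the other point let $a_t$ be the value of $a$ after time $t$ under the flow of $\cL_0$, and take
\begin{equation}
 Z=r^2-\frac14+2\epsilon\int_0^{20}\Big(1-\frac t{20}\Big)a_t\,dt,\qquad
 \cL Z=\frac1{10}\int_0^{20}a_t\,dt+O(\epsilon).
\end{equation}
For $E=r=\frac12$ and $\ell=0$, Eq.~\eqref{eq:Q} shows that either $D\equiv0$ or $D=\mathrm{sech}^2[(t-t_0)/\sqrt2]$, whose integral is $2\sqrt2$. The leading term of $\cL Z$ is then larger than $2/3$, and \eqref{eq:Z} follows by continuity and compactness.

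Let $\beta_0(E,r^2)\ge0$ be a smooth cutoff supported in the neighborhood and equal to 1 near the point. The test function $\lambda\beta_0\arctan(Z/\lambda)$ gives
\begin{equation}
 \Big\langle\frac{\beta_0}{1+Z^2/\lambda^2}\Big\rangle
 \le C\big(\lambda+\sigma^2/\lambda+\av{\ell^2}\big).
\end{equation}
This is negligible by \eqref{eq:planar}, which proves (i).

\subsection{Averaging}

We prove (ii). Let $\beta$ be a smooth function with values in $[0,1]$, equal to 0 on $[-1,1]$ and to 1 outside $[-2,2]$. Again $\delta=\epsilon^c\ge\sigma$, with $c$ to be chosen small.

Order the roots of $Q$ as $a_1=-r$, $a_2=\min(E,r)$, $a_3=\max(E,r)$, and put $m=(a_2-a_1)/(a_3-a_1)$. Then $\Pi=\mathsf K(m)\sqrt{2/(a_3-a_1)}$ and $1-m\ge|h|/(2r+|h|)$. Hence
\begin{equation}
 |\partial_EA|\le\partial_rA=r\Pi\le C\sqrt r\,\ln(2+r/|h|),\qquad
 |\partial_E^2A|\le C\sqrt r/|h| .
 \label{eq:Abounds}
\end{equation}
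For $h<0$ the last bound comes from $\partial_EA=\sqrt r\,(2\mathsf E-\mathsf K)$. For $h>0$ it comes from $\partial_E^2A=3\int_{-r}^r\sqrt{r^2-a^2}\,[2(E-a)]^{-5/2}da$.

We smooth $V$ across the separatrix by replacing $A$ with
\begin{equation}
 A(r,r)+\beta(h/\delta)\,[A(E,r)-A(r,r)],\qquad A(r,r)=\tfrac43r^{3/2},
\end{equation}
and call the result $V_\delta$. By \eqref{eq:Abounds} its first derivatives are $O(LS^2)$, and $\partial_E^2V_\delta=O(LS/\delta)$. Thus $|\cL V_\delta|\le CLS^C$ everywhere, and by (i) the layer $|h|\le2\delta$ contributes negligibly to $\av{\cL V_\delta}=0$. The same is true of its contribution to $\av\cQ$ and $\av{y(a-\bar a)}$. Outside the layer, \eqref{eq:lyap} gives
\begin{equation}
 \cL V_\delta=-\cQ+B\,(a-\bar a)+O(\sigma LS^C).
\end{equation}
So it suffices to show that $\av{F\,(a-\bar a)\,1_{|h|>2\delta}}$ is negligible for $F=B$ and for $F=y$.

We have $|a-\bar a|\le a_2-a_1\le2r$. With \eqref{eq:Abounds} this gives $|F(a-\bar a)|\le CLS^C\sqrt{a_2-a_1}$ for $|h|\ge\delta$. Using (i) again, we may therefore replace the indicator, at negligible cost, by
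\begin{equation}
 \beta_1=\beta(h/\delta)\,\beta(r/\delta)\,\beta\big((E+r)/\delta\big).
\end{equation}
On the support of $\beta_1$ the three roots are at least $\delta$ apart. There we define
\begin{equation}
 \gamma(a,E,r)=\frac1{\sqrt{Q(a)}}\int_{a_1}^a\frac{a'-\bar a}{\sqrt{Q(a')}}\,da' .
\end{equation}
It solves $Q\,\partial_a\gamma+Q'\gamma/2=a-\bar a$, so that by \eqref{eq:Q}
\begin{equation}
 \cL_0(p\gamma)=a-\bar a-\ell^2\partial_a\gamma .
\end{equation}
The function $\gamma$ is smooth up to the turning points. Write $a=a_1+(a_2-a_1)s$, let $\bar s(m)$ correspond to $\bar a$, and substitute $s'=st^2$ in the integral:
\begin{equation}
 \gamma=\frac1{a_3-a_1}\int_0^1
 \frac{(st^2-\bar s)\,dt}{\sqrt{(1-s)(1-ms)(1-st^2)(1-mst^2)}} .
\end{equation}
This is smooth for $s\le2/3$. For $s\ge1/3$ we use $\int_{a_1}^a=-\int_a^{a_2}$, which holds by the definition of $\bar a$, and substitute $1-s'=(1-s)t^2$. In both ranges the derivatives of the integral in $s$ and $m$ are bounded by powers of $1/(1-m)$.

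Consequently $F$, $\gamma$, $\beta_1$ and their first two derivatives are bounded by a power of $S/\delta$ on the support of $\beta_1$. With an exponent $C_0$ independent of $c$,
\begin{equation}
 \cL(\epsilon\beta_1Fp\gamma)=\beta_1F\,(a-\bar a)
 +O\big[(\epsilon+\ell^2)(S/\delta)^{C_0}\big].
\end{equation}
Averaging and using \eqref{eq:planar}, we find $|\av{\beta_1F(a-\bar a)}|\lesssim(\epsilon+\sigma)\delta^{-C_0}$. This is negligible for $c<\alpha/C_0$, which proves (ii).

\subsection{Circular orbits}
\label{app:circle}

Without noise and interactions, \eqref{eq:lorenz} has the steady solutions $a=\ell=0$, $w=1$, $p=-\epsilon$. They are circles of radius $\epsilon$ about the center, and (iii) says that they carry negligible weight.

Let $\mathcal O$ be the set $|y|,r\le2r_0$, with $r_0$ a small constant. Put $\vartheta=\epsilon+\sigma+|y|+r$. By the hypothesis of (iii), $\av{\vartheta1_{\mathcal O}}$ is negligible. Let $\beta_2(y,r^2)\ge0$ be a smooth cutoff supported in $\mathcal O$ and equal to 1 for $|y|,r\le r_0$. Then $\cL\beta_2$ and $\nabla\beta_2$ are bounded, and vanish outside a set of negligible probability.

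Set $q=p+\epsilon$ and $z=\epsilon y$. In this subsection a dot is the derivative along \eqref{eq:lorenz} with $\sigma=\vg=0$. Using $b^2=(p^2+\ell^2)/w$ and $w=1+2y-2a$, one finds
\begin{subequations}
\label{eq:circle}
\begin{gather}
 \epsilon\dot a=q,\qquad \dot z=-2z+2\epsilon a,\qquad
 \epsilon\dot q=-aw-\epsilon q+\frac{\epsilon^2(w-1)+2\epsilon q-q^2-\ell^2}{w},\\
 \frac d{dt}\Big(a^2+\frac{q^2+\ell^2}w\Big)
 =\frac2{w^2}\big[q^2-\ell^2+\epsilon q(w-1)\big].
\end{gather}
\end{subequations}
The quantity differentiated in the last line is the squared distance from the origin to the center of curvature of the path. We separate the unstable and stable directions by defining
\begin{equation}
 X=a^2+\frac{q^2+\ell^2}w-\ell^2-\epsilon a(q+4z),\qquad
 W=\frac{z^2+\ell^2}{2n},\qquad \cN=X+W,\qquad Y=X-W .
\end{equation}
On $\mathcal O$, for small $r_0$ and $\epsilon$, $\cN$ is comparable to $a^2+q^2+z^2+\ell^2$, and $X=a^2+q^2+O(\vartheta\cN)$. By \eqref{eq:circle} the derivatives of $\epsilon aq$ and $\epsilon az$ are $q^2-a^2$ and $qz$, up to $O(\vartheta\cN)$. The terms in $qz$ cancel in $\dot X$, and
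\begin{equation}
 \dot X=X+O(\vartheta\cN),\qquad
 \dot W=-\frac{2z^2+\ell^2}{n}+O(\vartheta\cN).
 \label{eq:XW}
\end{equation}
For the noise terms we use $\nabla q=\vb$, $\nabla z=\epsilon\vu$ and $b^2=[(q-\epsilon)^2+\ell^2]/w$. They give
\begin{equation}
 |\nabla X|+|\nabla W|\le C(\epsilon\sqrt\cN+\cN),\qquad
 |\Delta X-2\epsilon^2|+|\Delta W-\epsilon^2|
 \le C(\vartheta\epsilon^2+\epsilon\sqrt\cN+\cN).
 \label{eq:XWnoise}
\end{equation}

Consider first $\cN\ge\epsilon^2$. For $\lambda\ge\epsilon^2$, the function $F=Y/(\cN+\lambda)$ is bounded on $\mathcal O$ uniformly in $\lambda$, and by \eqref{eq:XWnoise} so are $\nabla F$ and $\Delta F$. From \eqref{eq:XW} and $X\ge-C\vartheta\cN$,
\begin{equation}
 \cL F=\frac{\dot X(2W+\lambda)-\dot W(2X+\lambda)}{(\cN+\lambda)^2}+O(\sigma)
 \ge\frac{\lambda\cN}{(\cN+\lambda)^2}-C\vartheta .
\end{equation}
The test function $\beta_2F$ shows that the part of $\mathcal O$ with $\lambda\le\cN\le2\lambda$ has negligible probability, uniformly in $\lambda$. The part with $\cN\ge\epsilon^2$ is covered by $O(L)$ such sets, so its probability is negligible too.

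For $\cN\le2\epsilon^2$, Eqs.~\eqref{eq:XW} and \eqref{eq:XWnoise} give
\begin{equation}
 \cL'Y\ge\tfrac12(\cN+\sigma^2\epsilon^2),\qquad |\nabla Y|^2\le C\epsilon^2\cN .
\end{equation}
Thus \eqref{eq:eschyp} holds with $\nu=1$ and $\tau=\sigma^2\epsilon^2$. Take $\omega=\beta_2\,[1-\beta(\cN/\epsilon^2)]$. Then $|G|\le CL$ on its support. Moreover $\cL\omega^2$ and $\nabla\omega$ are bounded, and vanish outside a set already shown to have negligible probability. By \eqref{eq:escape}, $\av{\omega^2}$ is negligible.

Hence the event $|y|,r\le r_0$ has negligible probability. So does the event $|y|>r_0$, by hypothesis. This proves (iii).

\end{document}
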